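# Computing the Geodesic Centers of a Polygonal Domain in $O(n^{6+\epsilon})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geodesic center of a polygonal domain $\mathcal P$ is a point that minimizes the largest shortest-path distance to the points of $\mathcal P$. We show that if $\mathcal P$ has $n$ vertices and any number of holes, then all its geodesic centers can be computed in $O(n^{6+\epsilon})$ expected time, for any $\epsilon>0$. The best published bound is $O(n^{11}\log n)$. We also lower the bound on the number of centers from $O(n^{10})$ to $O(n^{6+\epsilon})$. Our method fixes a radius and follows the corners of the geodesic disk of that radius as its center moves. The main step is to show that the curves on which these corners change form an arrangement of size $O(n^{6+\epsilon})$.

## 1 Introduction

Let $\mathcal P$ be a closed polygonal domain, possibly with holes, with $n$ vertices. Write $d(s,t)$ for the length of a Euclidean shortest path from $s$ to $t$ in $\mathcal P$, and let $d_{\max}(s)=\max_{t\in\mathcal P}d(s,t)$. The minimum of $d_{\max}$ is the *geodesic radius* $R^*$. The points that attain it are the *geodesic centers*.

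A simple polygon has one center. Pollack, Sharir, and Rote [12] found it in $O(n\log n)$ time, and Ahn et al. [1] in linear time. With holes, a farthest point can lie in the interior of $\mathcal P$, and there can be many centers. Bae, Korman, and Okamoto [3] gave the first algorithm for this case, with running time $O(n^{12+\epsilon})$. Wang [14] obtained $O(n^{11}\log n)$ time through his $\pi$-range property, and proved that there are $O(n^{10})$ centers.

Both algorithms use the decomposition $\Psi$ of $\mathcal P$ into regions with topologically equivalent shortest path maps. Chiang and Mitchell [6] bounded its size by $O(n^{10})$. Wang [15] recently gave an $O((n^7+|\Psi|)n^{2+\epsilon})$-time algorithm for the center, and faster algorithms for several boundary-restricted versions, but the general bound stayed at $O(n^{11}\log n)$. For the related geodesic diameter, the published bounds are $O(n^{7.73})$ [2] and $O(n^{7.4+\epsilon})$ (see [4, 15]).

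### 1.1 Our Contributions

We compute all geodesic centers in $O(n^{6+\epsilon})$ expected time, and show that there are $O(n^{6+\epsilon})$ of them. We do not know whether the exponent is optimal.

We do not construct $\Psi$. We fix a number $R$ and ask whether some geodesic disk of radius $R$ covers $\mathcal P$. A disk that fails to cover $\mathcal P$ misses a vertex or has a corner on its boundary. We call these witnesses *markers*. As the center $s$ moves, markers appear and disappear along curves, and we look for a face of the resulting arrangement that has no marker. We bound this arrangement in two steps.

1. **Visibility.** A shortest path is determined by its first and last vertices, but it is valid only in visibility regions of high complexity. We divide $\mathcal P$ into $O(n^2\log^2n)$ regions. In each, the disk boundary is described by $O(n\log n)$ pieces of constant complexity, visibility included.
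2. **Planarity.** Corners that occur throughout a region form a planar graph. Every other corner visits about as few parts of a partition as a curve does. This gives a recurrence with solution $O(n^{4+\epsilon})$ per region.

Cuttings of shortest path maps were introduced for two-point queries by de Berg, Miltzow, and Staals [4]. Wang [15] used $O(n^2)$ regions with $O(n)$ functions each when both endpoints lie on the boundary of $\mathcal P$. Step 1 is a counterpart for interior points. The case distinction in Step 2 resembles the one between global and local symbols in Davenport–Schinzel sequences [10].

Section 2 fixes notation. Section 3 introduces markers and proves two geometric lemmas. Section 4 bounds the arrangement, Section 5 constructs it, and Section 6 finds the centers.

## 2 Preliminaries

As in [14], we assume that no three vertices are collinear and that any two vertices are joined by a unique shortest path. The edges of $\mathcal P$ are called *walls*. A segment is *free* if it lies in $\mathcal P$, and its endpoints then *see* each other.

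We use the real RAM in which operations on semialgebraic sets of constant complexity take constant time. This includes computing with a constant number of symbolic infinitesimals. A *curve* is the zero set of a nonzero polynomial of bounded degree, or an arc of such a set. The boundary of a planar semialgebraic set of constant complexity lies on a curve.

**Farthest points.** A farthest point $t$ of $s$ is of one of three kinds [2, 14]:

- a vertex;
- a point of a wall, reached by two shortest paths whose last vertices lie on opposite sides of the normal at $t$;
- an interior point, reached by three shortest paths from distinct directions.

**Shortest path maps.** Let some vertices be sources with additive weights, and let $\phi(z)$ be the minimum over the sources of distance to $z$ plus weight. The *cell* of a vertex $u$, its *root*, is
$$Z_u=\{z:\ \overline{uz}\text{ is free and }\phi(z)=\phi(u)+|uz|\}.$$
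The cells are star-shaped from their roots, have disjoint interiors, and have $O(n)$ edges in total [11]. An edge of a cell lies on a wall, on a ray from the root, or on the bisector with another root. The map with the single source $v$ is denoted by $SPM(v)$ and can be computed in $O(n\log n)$ time [11].

We split bisector edges at the apex of their hyperbola, and wall edges at the foot of the perpendicular from the root. The *rays* of $Z_u$ are the infinite rays from $u$ through the endpoints of its edges. They divide $Z_u$ into *sectors*, each with one far edge.

**Observation 1.** *The convex hull of a sector lies in $\mathcal P$.*

*Proof.* The sector is convex unless its far edge is a bisector that bends around the other root $u'$. In that case the region spanned by $u'$ and the edge is convex and lies in $Z_{u'}$. It therefore contains the area between the edge and its chord. $\square$

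**Routes.** A *route* is an ordered pair $p=(u_p,v_p)$ of vertices, possibly equal. We call $v_p$ its *site* and put
$$d_p(s,t)=|su_p|+d(u_p,v_p)+|v_pt|.$$
Let $A_p$ be the cell of $u_p$ in $SPM(v_p)$, and $B_p$ the cell of $v_p$ in $SPM(u_p)$. The route is *admissible* at $(s,t)$ if $s\in A_p$ and $t\in B_p$. Every shortest path through a vertex follows an admissible route.

A point $s\in\mathcal P$ is *regular* if it lies on no edge of any $SPM(v)$. It then has a unique shortest path to each vertex, and the vertex sequences of these paths do not change near $s$.

For a fixed $R>0$, let $\rho_p(s)=R-|su_p|-d(u_p,v_p)$. The route $p$ is *tight* at $(s,t)$ if it is admissible there, $t\ne v_p$, and $d(s,t)=d_p(s,t)=R$. The segment $\overline{v_pt}$, of length $\rho_p(s)$, is its *radius*.

Consider three routes and the triples $(s,t,R)$ for which all three have length $R$ and reach $t$ from distinct directions. Three distinct unit vectors are affinely independent, so for fixed $s$ these triples are isolated. The set of triples thus has dimension at most two. Hence, for all but finitely many $R$, the corresponding points $s$ lie on a curve. We call $R$ *generic* if this holds for every three routes.

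**Tools.** We use three known results.

- **Cuttings [8].** Given $k$ arcs and $r\ge2$, take the vertical decomposition of a random sample of $O(r\log r)$ of them. With constant probability, each of its $O(r^2\log^2r)$ open trapezoids meets at most $k/r$ arcs. Adding further arcs to the sample preserves this property.
- **Polynomial partitions [9].** Given a multiset of $w$ points and $D\ge1$, there is a nonzero polynomial of degree $O(D)$ whose zero set divides the plane into $O(D^2)$ open connected parts, each with at most $w/D^2$ points. A curve meets $O(D)$ parts.
- **The Hanani–Tutte theorem [13].** A graph is planar if it has a drawing in which every two edges without a common endpoint cross an even number of times.

## 3 Observations

Fix $R$. There are three kinds of *markers*.

- A *corner marker* is an ordered pair $\mu=(p,q)$ of routes with different sites. Its point $t_\mu(s)$ has distances $\rho_p(s)$ and $\rho_q(s)$ from $v_p$ and $v_q$, and lies strictly to the left of the directed line $v_pv_q$.
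- A *wall marker* is a pair $\mu=(p,g)$, where $g$ is an edge of $B_p$ on a wall. Its point $t_\mu(s)$ is the point of $g$ at distance $\rho_p(s)$ from $v_p$.
- A *vertex marker* is a vertex $v$.

A corner or wall marker is *present* at $s$ if $t_\mu(s)$ exists and its routes are tight at $(s,t_\mu(s))$. A vertex marker $v$ is present if $d(s,v)\ge R$.

**Lemma 1.** *If $d_{\max}(s)<R$, then no marker is present at $s$. Conversely, for $s$ outside finitely many curves, if no marker is present then $d_{\max}(s)\le R$.*

*Proof.* The first claim is immediate. For the second, let $s$ be regular. We also exclude the curves on which $\rho_p(s)+\rho_q(s)=|v_pv_q|$, and those on which $\rho_p(s)$ is the distance from $v_p$ to a vertex of $B_p$.

Suppose that no vertex marker is present and $d_{\max}(s)>R$. A farthest point is then not a vertex. A shortest path to it has a last vertex, at distance less than $R$ from $s$. Hence some route $p$ is tight at some $(s,t)$. Choose $p$ with $d(s,v_p)$ as large as possible. No tight radius of $p$ contains another vertex, since that vertex would be a better choice of site.

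Rotate $t$ about $v_p$ so that the path bends further around the obstacle at $v_p$, and stop at the last position where $p$ is still tight. If $t$ is on a wall, a wall marker is present.

Otherwise, radii rotated slightly further are free, so their endpoints have shorter paths. In the limit these give a shortest path to $t$. It does not arrive along $\overline{v_pt}$: that segment contains no other vertex, and the point preceding $v_p$ does not see the rotated endpoints. So it follows a tight route $q$ whose site is off the line $v_pt$. Then $(p,q)$ or $(q,p)$ is present. $\square$

Let $G_\mu$ be the closure of the interior of the set where $\mu$ is present. The *marker arrangement* $\mathcal A_R$ is formed by $\partial\mathcal P$ and all boundaries $\partial G_\mu$.

A *rival* $r$ of a corner or wall marker $\mu$ is either a route or the straight segment, for which we put $d_r(s,t)=|st|$. Its *rival curve* is the boundary of $\{s: d_r(s,t_\mu(s))<R\}$.

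**Observation 2.** *Let $s\in\partial G_\mu$. Suppose that near $s$ the point $t_\mu$ exists and the routes of $\mu$ have free first and last segments. Then some rival $r$ is a shortest path from $s$ to $t_\mu(s)$, and is a shortest path of length less than $R$ at a sequence of regular points tending to $s$. In particular, $s$ lies on the rival curve of $r$.*

*Proof.* The point $s$ is a limit of regular points where $\mu$ is absent, and at these points there must be a shorter path. Pass to a subsequence on which its route is fixed. Since $s$ is also a limit of points where $\mu$ is present, $d(s,t_\mu(s))=R$. $\square$

Divide the directions into eight closed *cones* of angle $\pi/4$. The next lemma is our tool for controlling visibility.

**Lemma 2.** *Let $r_1,r_2,r_3$ be free segments of equal length that start at a vertex $v$, in this angular order. Suppose that the directions they span lie in one cone $C$ and do not point into the obstacle at $v$. Suppose also that each of the two circular sectors between consecutive segments contains a point outside $\mathcal P$. Then $v$ sees a vertex $c$, in a direction between $r_1$ and $r_3$, with the following property. If a vertex $v'\ne v$ sees $c$ and $\overrightarrow{v'c}\in C$, then $\overline{v'c}$ meets $r_1\cup r_3$.*

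*Proof.* In this proof, a *visible vertex* is a vertex other than $v$ that $v$ sees. Let $S$ be the closed circular sector between $r_1$ and $r_3$. We first find a region $Q$ in the same angle that is star-shaped from $v$, contains a visible vertex, and satisfies:

$(*)$ A point that starts in $Q$ and moves in a direction of $-C$ gets closer to $v$ and stays in $Q$, until it meets $r_1\cup r_3$.

Any two directions of $C$ form an acute angle, so $S$ satisfies $(*)$. If $S$ contains a visible vertex, take $Q=S$.

Otherwise, for $i=1,2$, the obstacle point nearest to $v$ in the $i$th sector is the foot $y_i$ of the perpendicular from $v$ to a wall $e_i$. This wall contains a whole chord of the arc of that sector. Let $Q_0$ be the convex quadrilateral bounded by $\overline{vy_1}$, $\overline{vy_2}$, and the lines of $e_1$ and $e_2$. It contains a visible vertex: if not, both walls would be visible up to its fourth corner, and that corner would be one. A point moving in a direction of $-C$ can leave $Q_0$ only through $\overline{vy_1}$ or $\overline{vy_2}$, which lie in $S$. So we take $Q=S\cup Q_0$.

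Let $c$ be the visible vertex of $Q$ nearest to $v$, and suppose that $\overline{v'c}$ misses $r_1\cup r_3$. By $(*)$, the triangle $T=vcv'$ lies in $Q$, and $c$ is its only farthest point from $v$.

We may assume that no wall enters $T$ at $c$. Otherwise, take the one that makes the smallest angle with $\overline{cv}$. It cannot cross $r_1$ or $r_3$, so by $(*)$ its other endpoint lies in $Q$ and is closer to $v$. We replace $v'$ by that endpoint.

Now sweep $T$ with a ray from $v$, beginning at $c$. No wall crosses $\overline{vc}$ or $\overline{cv'}$, so the next vertex met is visible. It is closer to $v$ than $c$, a contradiction. $\square$

## 4 The Size of the Marker Arrangement

The *degree* of a point in a union of arcs is the number of branches that start at it. A *branch point* has degree at least three. This section proves the following bound.

**Lemma 3.** *For generic $R$, the degrees of the branch points of $\mathcal A_R$ sum to $O(n^{6+\epsilon})$.*

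The constructions below serve only the analysis. The algorithm does not perform them.

### 4.1 Regions with Few Pieces

For a vertex $c$ and a cone $C$, let $M(c,C)$ be the shortest path map whose sources are the vertices $v$ that see $c$ with $\overrightarrow{vc}\in C$. The weight of $v$ is $|vc|$.

For a route $p$, the directions from $v_p$ into $B_p$ form an interval. The rays of $B_p$ and the cone boundaries cut it into open intervals and single directions. Group these into $O(1)$ consecutive runs, each inside one cone, and build a balanced binary tree on each run. Over all routes there are $O(n^2)$ nodes. We identify a node $I$ with its set of directions.

Let $\lambda(I)$ be the infimum distance from $v_p$ to a point outside $\mathcal P$ with direction in $I$. We give each node a convex set $Y_I\subseteq\mathcal P$ that contains $v_p$.

- For an inner node, $Y_I$ is the circular sector over $I$ of radius $\lambda(I)$.
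- For a leaf, $Y_I$ is the convex hull of the corresponding sector or radial segment of $B_p$ (Observation 1).

A node $I$ is *active* for a number $\rho$ if two conditions hold: $I$ is a root or $\lambda(\mathrm{parent}(I))<\rho$; and $I$ is a leaf or $\rho\le\lambda(I)$. For each $\rho$, the active nodes partition the directions. The *circles of $p$* are the curves $\rho_p(s)=\lambda(I)$.

Take all circles, and all edges and rays of the maps $SPM(v)$ and $M(c,C)$. These are $O(n^2)$ arcs. Apply the cutting theorem with $r=n$, adding the edges of a triangulation of $\mathcal P$ to the sample. We obtain $O(n^2\log^2n)$ open trapezoids, each inside one triangle and each meeting $O(n)$ arcs.

A *knot* is the intersection of a circle of a route $p$ with a ray of $A_p$. There are $O(n^3)$ knots, counted with multiplicity. With $O(n^2)$ more vertical cuts, each open trapezoid contains at most $n$ knots.

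Fix one such trapezoid $\sigma$, inside a triangle $\Delta$. The points of $\Delta$ that see a vertex $u$ form disjoint *wedges*, each the intersection of $\Delta$ with an angle at $u$.

A *piece* is a triple $(p,W,I)$, where $W$ is a wedge of $u_p$ and $I$ is a node of $p$. It *contains* $(s,t)$ if:

- $s\in W$ and $I$ is active for $\rho_p(s)$;
- $t\in Y_I$ lies at distance $\rho_p(s)$ from $v_p$, in a direction of $I$.

This condition has constant complexity, and it implies that $\overline{su_p}$ and $\overline{v_pt}$ are free. Different pieces of one route are disjoint. Every tight pair $(s,t)$ with $s\in\sigma$ lies in one of them. A piece is *used* if it contains a tight pair with $s\in\sigma$ regular.

**Lemma 4.** *Only $O(n)$ cells $A_p$ meet $\sigma$, and only $O(n\log n)$ pieces are used.*

*Proof.* For a map $M$, let $\chi(M)$ count its edges and rays that meet $\sigma$. The sum of $1+\chi(M)$ over all maps is $O(n)$.

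Call a pair $(u,W)$ *occupied* in $M$ if the cell of $u$ meets $W\cap\sigma$. By Observation 1, two points of $\Delta$ in one sector of that cell lie in the same wedge. Hence $M$ has $O(1+\chi(M))$ occupied pairs. In particular, $A_p$ meets $W\cap\sigma$ for only $O(n)$ pairs $(p,W)$.

For each such pair, consider each of the $O(1)$ components $\omega$ of $W\cap\sigma$ and each tree of $p$. We count two kinds of nodes.

*Nodes whose activity changes within $\omega$.* For such a node, its own circle or that of its parent meets $\omega$. Only $O(n)$ circles meet $\sigma$, each in $O(1)$ arcs. An arc of a circle of $p$ that meets $j$ wedges occupied by $A_p$ crosses $j-2$ of them completely. It therefore contains at least $(j-3)/2$ knots. So these nodes give $O(n)$ pieces in total.

*Nodes active throughout $\omega$.* Suppose $j$ of them contain tight pairs $(s_i,t_i)$ with $s_i\in\omega$ regular. Let $\rho=\min_i\rho_p(s_i)$, and shorten each radius $\overline{v_pt_i}$ to length $\rho$.

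The parent of each of these nodes contains the direction of a point outside $\mathcal P$ at distance less than $\rho$. Let $h=O(\log n)$ be the height of the tree. If more than $4h$ of the nodes lie between two others, then the parent of one of them lies entirely between those two. Indeed, every other parent is an ancestor of one of the two.

So we can select every $(4h+2)$th radius, and consecutive selected radii are separated as Lemma 2 requires. Group them into disjoint consecutive triples. If there are $k$ triples, then $j=O((k+1)\log n)$. It remains to show that there are $O(n)$ triples in total.

Take a triple $r_1,r_2,r_3$, with $r_1$ and $r_3$ tight at $s_1$ and $s_3$. Write $p=(u,v)$, and let $c$ and $C$ be as in Lemma 2. Note that $v$ is a source of $M(c,C)$. Say that another source $v'$ *beats* $v$ at $s$ if
$$d(s,v')+|v'c|\le d(s,v)+|vc|.$$

We claim that no source beats $v$ at both $s_1$ and $s_3$. If $v'$ did, then $\overline{v'c}$ would meet one of the two radii, say $r_1$, at a point $y$. Then
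$$d(s_1,y)\le d(s_1,v')+|v'c|-|yc|\le d(s_1,v)+|vc|-|yc|\le d(s_1,v)+|vy|=d(s_1,y).$$
Equality forces $y\in\overline{vc}$, and so $y=c$. Thus $s_1$ has two shortest paths to $c$, contrary to regularity.

Let $\phi$ be the distance function of $M(c,C)$, and let $Z_u$ be the cell of $u$ in it. Any source other than $v$ that is optimal for $u$ beats $v$ on all of $A_p$. By the claim, $v$ is the only optimal source for $u$. So $(c,C,u)$ determines $p$, and both segments $\overline{us_1}$ and $\overline{us_3}$ start inside $Z_u$.

Suppose that $s_1,s_3\notin Z_u$, and that no ray of $Z_u$ lies in the closed angle $s_1us_3$. Then both segments leave $Z_u$ through the interior of the same bisector edge. Let $u'$ be the root on its other side, and let $v'$ be an optimal source for $u'$. For $i=1,3$, the path that goes from $s_i$ to that edge and then through $u'$ has a corner that can be cut. Hence
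$$d(s_i,v')+|v'c|<|s_iu|+\phi(u)=d(s_i,v)+|vc|.$$
So $v'\ne v$, and $v'$ beats $v$ at both points, contradicting the claim.

Therefore either $(u,W)$ is occupied in $M(c,C)$, or a ray of $Z_u$ lies in the angle of $W$ and meets $\sigma$. For fixed $(c,C)$, this holds for $O(1+\chi(M(c,C)))$ pairs $(u,W)$. Different triples from the same tree and the same $\omega$ give different vertices $c$. Thus each $(c,C,u,W)$ is charged $O(1)$ times, and there are $O(n)$ triples. $\square$

### 4.2 Compatible Links

A *link* is an ordered pair $e=(a,b)$ of used pieces with different sites. A piece inherits $u$, $v$, and $\rho$ from its route. Let $t_e(s)$ be the point of the corner marker formed by the two routes.

The link is *feasible* at $s$ if both pieces contain $(s,t_e(s))$. Its two radii then form a free path $\pi_e(s)$ from $v_a$ to $v_b$. It is *true* at $s$ if, in addition, $s\in\sigma$ is regular and $d(s,t_e(s))=R$.

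For two links $e,f$, let $\Gamma_{ef}$ be an algebraic curve of bounded degree that contains the boundaries of the sets of points $s$ defined by the following conditions. Here $a$ ranges over the pieces of $e$, and $a'$ over those of $f$.

1. $e$ is feasible; $f$ is feasible.
2. $\rho_a<\rho_{a'}$; $\rho_a>\rho_{a'}$.
3. The radii of $a$ and $a'$ share a point to which the route of $a$ is strictly shorter; the same with $a$ and $a'$ exchanged.
4. These radii cross transversally at a point interior to both.
5. $t_e=t_f$.

The links are *compatible* if some component of $\mathbb R^2\setminus\Gamma_{ef}$ contains a point where $e$ is true and a point where $f$ is true. The two points may differ.

**Lemma 5.** *A set of pairwise compatible links on $k$ pieces has at most $6k$ links.*

*Proof.* Let $e=(a,b)$ and $f=(a',b')$ be compatible, with component $\Omega$. All five conditions are constant on the open set $\Omega$, and both links are feasible throughout it.

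Suppose first that $v_a=v_{a'}$ and $v_b=v_{b'}$. Where $e$ is true we have $\rho_a\ge\rho_{a'}$, and where $f$ is true we have the reverse. So $\rho_a=\rho_{a'}$ on $\Omega$, which forces $u_a=u_{a'}$. The same holds for $b$ and $b'$. Pieces of one route are disjoint, so $e=f$. Hence at most two links of the set join the same two sites. It now suffices to show that the graph formed by the links on the sites is planar.

Call $s$ *clean* for $e$ if $\pi_e(s)$ contains no vertex other than its ends. Almost all feasible points are clean. Otherwise $t_e$ would stay on a fixed ray from a site, say $v_a$, over an open set. Then $\rho_b$ would be a function of $\rho_a$, which forces $u_a=u_b$. But then $\rho_b-\rho_a$ is constant along the ray. This puts $v_b$ on its line, contrary to the definition of $t_e$.

Now let $e$ and $f$ have four distinct sites. Condition 3 fails on $\Omega$, since it would give a path of length less than $R$ at a point where one of the links is true. So the two routes have equal length at any common point of their radii.

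Condition 4 fails too. At a point where $f$ is true, it would give a shortest path that turns at the crossing. The crossing would then be a vertex with two shortest paths from a regular point.

Condition 5 fails because $R$ is generic. It follows that $\pi_e(s)$ and $\pi_f(s)$ are disjoint at every $s\in\Omega$ that is clean for both.

The sets $Y_I$ are convex and lie in $\mathcal P$. So for any two feasible points $s,s'$, the closed curve formed by $\pi_e(s)$ and $\pi_e(s')$ is contractible in $\mathcal P$. It has winding number zero around every point of $\partial\mathcal P$ that it avoids, and in particular around the other sites if $s,s'$ are clean. Hence the parity of the number of crossings of $\pi_e$ and $\pi_f$ does not depend on the clean points at which they are drawn. This parity is even.

Draw each link at a clean point of its own, and perturb the drawing into general position. The Hanani–Tutte theorem applies. $\square$

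A *triangle* consists of three links that join three pieces in pairs. A point $s$ is an *event* of the triangle if its three links are true at $s$ with the same point $t$. Since $R$ is generic, the events of a triangle lie on a curve.

**Corollary 1.** *Let $H$ be a set of $m$ links, and let $H'\subseteq H$ be pairwise compatible. Then $O(m)$ triangles of $H$ contain a link of $H'$.*

*Proof.* We count as Chiba and Nishizeki do [7]. Lemma 5 applies to every subset of $H'$. So each link of $H'$ can be assigned to one of its pieces, with at most 12 links per piece. A link assigned to $a$ lies in $O(\deg_H a)$ triangles, and these degrees sum to $2m$. $\square$

### 4.3 Counting Events

For a set $H$ of links, let $E(H)$ be the set of events of its triangles.

**Lemma 6.** *Let $H$ have $m$ links.*

1. *For a curve $\gamma$ of any fixed degree, $O(m^{1+\epsilon})$ branches of $E(H)$ start on $\gamma$ and leave it.*
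2. *The degrees of the branch points of $E(H)$ sum to $O(m^{2+\epsilon})$.*

*Proof.* (1) Let $\gamma$ be the zero set of $F$. For a small generic $\eta$, the branches in question meet the curve $F^2=\eta$ at distinct points. This curve has $O(1)$ points in common with each $\Gamma_{ef}$ and with the curve of each triangle. Split it into $O(1)$ simple arcs. Let $K(m)$ be the largest number of events on such an arc, over all sets of at most $m$ links.

Let the constant $L$ exceed the number of points that the arc shares with any $\Gamma_{ef}$. For a large constant $B$, divide the arc into $B$ parts whose numbers of events differ by at most one. Call a link *wide* if it is true somewhere in each of at least $L$ parts.

Two links that are true in the same $L$ parts are compatible, because one of these parts avoids $\Gamma_{ef}$. So the wide links form $O(1)$ pairwise compatible sets. By Corollary 1, triangles with a wide link give $O(m)$ events on the arc.

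Every other link is true in fewer than $L$ parts. Hence in some part at most $Lm/B$ of them are true. Counting the events in that part gives
$$K(m)\le B\cdot K(Lm/B)+O(m).$$
For $B$ large in terms of $L$ and $\epsilon$, the solution is $O(m^{1+\epsilon})$.

(2) Let $X(m)$ be the largest possible sum, and let $H$ attain it. By (1), the branch points on any one curve have total degree $O(m^{1+\epsilon})$. Here we use that at most two branches at a smooth point run along the curve.

Take a polynomial partition of the branch points, counted by degree, with a large constant $D$. Every $\Gamma_{ef}$ meets fewer than $LD$ parts, where $L$ is now a constant independent of $D$. Call a link *wide* if it is true somewhere in each of at least $LD$ parts.

As before, the wide links form $O(1)$ pairwise compatible sets, so $O(m)$ triangles contain one. The branch points on the curves of these triangles, or on the zero set of the partition, have total degree $O(m^{2+\epsilon})$.

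For a part $\tau$, let $H_\tau$ be the set of non-wide links that are true somewhere in $\tau$. Near each remaining branch point in $\tau$, the sets $E(H)$ and $E(H_\tau)$ coincide. Since $\sum_\tau|H_\tau|\le LDm$, at most $D^2/2$ parts have $|H_\tau|>2Lm/D$. These parts carry total degree at most $X(m)/2$. Therefore
$$X(m)\le C_0D^2\,X(2Lm/D)+O(m^{2+\epsilon}),$$
with an absolute constant $C_0$. For large $D$ this gives $X(m)=O(m^{2+2\epsilon})$, and we rename $\epsilon$. $\square$

### 4.4 Proof of Lemma 3

Fix $\sigma$, and let $H$ be the set of all its links. By Lemma 4, $|H|=O(n^2\log^2n)$. We consider only the $O(n)$ routes whose cell $A_p$ meets $\sigma$.

Only $O(n\log n)$ wall markers $\mu=(p,g)$ have $G_\mu$ meeting $\sigma$. Indeed, a route has at most two radial wall edges. For any other $g$, the active node containing $t_\mu(s)$ is, for almost all $s$, a leaf that belongs to $g$, and so gives a used piece.

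Let $\Sigma$ consist of the following $O(n^2\log^2n)$ curves.

- The edges of the maps $SPM(v)$ that meet $\sigma$, and the curves $\rho_p=0$ and $\rho_p+\rho_q=|v_pv_q|$.
- For each of the above wall markers, the boundary of the domain of $t_\mu$ and its $O(n)$ rival curves.
- For each corner marker, the boundary of the domain of $t_\mu$, and the rival curves of the two paths obtained by skipping the last vertex of one of its routes.
- For each link, the boundary of the set where it is feasible.

We claim that $\mathcal A_R\cap\sigma\subseteq\Sigma\cup E(H)$. For vertex markers this is clear, and for wall markers it follows from Observation 2.

Let $\mu=(p,q)$ be a corner marker, and let $s\in\partial G_\mu\cap\sigma$ lie on no curve of $\Sigma$. Then $s$ is regular, and $p$ and $q$ are tight at $(s,t)$, where $t=t_\mu(s)$. The pieces containing this pair form a link that is feasible near $s$. So Observation 2 gives a rival $r$.

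Suppose that $r$ reaches $t$ from the same direction as $p$; the case of $q$ is symmetric. If the site of $r$ lies on $\overline{v_pt}$, then by regularity $r$ is not shorter than $p$ near $s$. Otherwise $r$ is obtained from $p$ by skipping $v_p$, and $s$ lies on a curve of $\Sigma$. Both cases are impossible.

This also excludes the straight segment, which is the only shortest path when it is free. Moreover, $r$ cannot arrive from the direction opposite to $p$ or $q$, because $s$ avoids the curves of the first item. Thus $p,q,r$ are tight at $t$, and $t$ is collinear with no two of their sites. Their pieces form a triangle with event $s$, which proves the claim.

By Lemma 6(2), the branch points in $\sigma$ that are not on $\Sigma$ have total degree $O(n^{4+\epsilon})$. By Lemma 6(1), each curve of $\Sigma$ is left by $O(n^{2+\epsilon})$ branches of $\Sigma\cup E(H)$. The same holds for each side of $\sigma$. So $\sigma$ accounts for $O(n^{4+\epsilon})$ branches at branch points, including those that enter it from its boundary.

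Branches that run along the sides of trapezoids add at most two per branch point, plus $O(n^2\log^2n)$ at the corners. Summing over all trapezoids proves the lemma. $\square$

## 5 Computing the Marker Arrangement

We construct the maps $SPM(v)$, together with trapezoidal decompositions that extend them to the whole plane. These have $O(n^2)$ edges in total. The sets $G_v$ of the vertex markers can be read off the maps directly.

A *job* is a corner or wall marker $\mu$ together with at most one more item. The item determines the curve of the job.

| Item | Curve of the job |
|---|---|
| none | the boundary of the domain of $t_\mu$ |
| an edge of $A_p$, for a route $p$ of $\mu$ | that edge |
| an edge $g$ of $B_p$, for a route $p$ of $\mu$ | the boundary of $\{s:t_\mu(s)\in g\}$ |
| a rival | its rival curve |

A job thus consists of $j\in\{1,2,3\}$ routes and at most $3-j$ edges of their cells. We keep only the jobs whose cells $A_p$ have a common regular point.

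Split each curve into $O(1)$ smooth $x$-monotone arcs, using a symbolic shear if some arc is vertical. Extend $t_\mu$ continuously to the boundary of its domain. A *window* of a job is a maximal subarc along which all its routes are admissible at $(s,t_\mu(s))$. By Observation 2, the windows of the jobs of $\mu$ cover $\partial G_\mu$, apart from finitely many points. The *traces* of a window are the two curves described by $s$ and by $t_\mu(s)$.

**Lemma 7.** *There are $O(n^5)$ jobs and windows, and they can be found in $O(n^6\log n)$ time. For any arc $g$, only $O(n^4)$ jobs have a window with a nonconstant trace that touches $g$.*

*Proof.* Let $g^*$ be the boundary of a very thin generic neighborhood of $g$. It crosses the edges of the maps $O(n^2)$ times, and each of its points lies in $O(n)$ cells. So $O(n^{j+1})$ sets of $j$ cells have a common point on $g^*$. In the same way, $O(n^{j+1})$ sets of $j$ cells share a subarc of $g$.

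A nonconstant trace that touches $g$ crosses $g^*$ or runs along $g$. The trace lies in the cells $A_p$ of all routes of the job, or in all their cells $B_p$. Each edge of the job can be chosen in $O(n)$ ways. This gives $O(n^{j+1}\cdot n^{3-j})=O(n^4)$ jobs.

If $g$ is required to be an edge of one of the job's own cells, then one route is fixed up to $O(1)$ choices, and the count drops to $O(n^3)$. The intersection of the cells $A_p$ of a job is bounded by such an edge. So there are $O(n^2\cdot n^3)$ jobs, and we list them by overlaying each edge with all the maps.

All but $O(1)$ windows of a job end on an edge of its own cells, and $O(1)$ of them end on any one edge. So there are also $O(n^5)$ windows. Those of one job are found from its $O(n)$ own edges in $O(n\log n)$ time. $\square$

**Lemma 8.** *For generic $R$, we can construct $\mathcal A_R$ in $O(n^{6+\epsilon})$ time, together with the number of sets $G_\mu$ that contain each face.*

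*Proof.* Shift each window up and down by an infinitesimal amount. We determine where $\mu$ is present on each of the two shifted arcs.

For every vertex $u$, follow both $s$ and $t=t_\mu(s)$ through the trapezoidal decomposition of $SPM(u)$. This gives the intervals on which $s$ sees $u$ and $|su|+d(u,t)<R$. It also shows where the routes of $\mu$ are admissible. By examining each wall, we further find the intervals on which $|st|<R$ and $\overline{st}$ meets no wall before $t$. The marker is present exactly where its routes are admissible and none of these intervals applies.

This takes $O((n+k)\log n)$ time, where $k$ is the number of trapezoid edges crossed. By Lemma 7, the values $k$ sum to $O(n^2\cdot n^4)$.

Constant traces add nothing to this sum. If $t_\mu$ is constant on a window, then the routes of $\mu$ share their first vertex and the window is a circular arc around it. After the shift, $t_\mu$ stays infinitesimally close to its old position, on one side of it along a fixed curve, and crosses no edge.

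Comparing the two shifted arcs gives the parts of $\partial G_\mu$ on the window, and the side on which $G_\mu$ lies. In total we obtain $O(n^6)$ arcs in $O(n^6\log n)$ time.

By sorting, we group the arcs that lie on a common irreducible curve. We remove duplicates for each marker and merge overlaps between markers. For each resulting arc we record the net change in the number of markers across it. A plane sweep then builds the arrangement and accumulates these changes. By Lemma 3, it takes $O(n^{6+\epsilon})$ time. $\square$

Call a face inside $\mathcal P$ *empty* if no $G_\mu$ contains it. By Lemma 1 and continuity, $d_{\max}\le R$ on every empty face. Conversely, almost every point with $d_{\max}<R$ lies in an empty face.

**Corollary 2.** *Given any $R$ and an open trapezoid $\omega$, we can decide in $O(n^{6+\epsilon})$ time whether $d_{\max}(s)<R$ for some $s\in\omega\cap\mathcal P$.*

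*Proof.* Apply Lemma 8 to $R-\eta$, with $\eta>0$ infinitesimal, and test whether an empty face meets $\omega$. The value $R-\eta$ is generic for all sufficiently small $\eta$. $\square$

## 6 Computing the Geodesic Centers

**Lemma 9.** *The geodesic radius $R^*$ can be computed in $O(n^{6+\epsilon})$ expected time.*

*Proof.* Let $\Gamma_1$ be the set of the $O(n^2)$ edges of the maps $SPM(v)$. In a trapezoid $\omega\subseteq\mathcal P$ that avoids $\Gamma_1$, each $d(\cdot,v)$ is a function of constant complexity.

By the classification in Section 2, every farthest point of $s\in\omega$ is among $O(n^3)$ *candidates* $t_i(s)$. These are the vertices, the isolated points of a wall where two given sites tie, and the isolated points where three given sites tie. Each candidate and its path length $f_i(s)$ are partial functions of constant complexity.

Whether $d(s,t_i(s))=f_i(s)$ is determined by $O(n^2)$ conditions of constant complexity. They say whether $t_i(s)$ exists, how each wall meets the segment from $t_i(s)$ to each vertex or to $s$, and how the corresponding path lengths compare with $f_i(s)$.

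Let $\Gamma_2(\omega)$ consist of the boundaries of all these conditions, and of all conditions $f_i<f_j$. It has $O(n^6)$ curves. On a subtrapezoid that avoids them, $d_{\max}$ equals a single function $f_i$. We identify this function at one sample point, and then find its infimum in constant time.

We search these trapezoids with Chan's randomized technique [5]. We maintain the best value $R$ found so far, and start with a box around $\mathcal P$. At a trapezoid $\omega$, we do the following.

1. Build a cutting of $\omega$, with a large constant parameter $r$, for the curves that meet it. We use $\Gamma_1$ until none of its curves remains, and $\Gamma_2$ from then on.
2. If no curve of $\Gamma_2$ remains, compute the infimum as above, update $R$, and return.
3. Otherwise visit the subtrapezoids in random order. Recurse into one only if Corollary 2 shows that it contains a point with $d_{\max}<R$.

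Since $d_{\max}$ is continuous, ignoring the boundaries of the trapezoids does not change the infimum. So the search ends with $R=R^*$.

The $i$th subtrapezoid is entered only if its infimum is smaller than those of all earlier ones. This has probability at most $1/i$. Each call therefore makes $O(\log r)$ recursive calls in expectation. The depth is $8\log_rn+O(1)$, so for large $r$ the expected number of calls is $O(n^\epsilon)$. Each call takes $O(n^{6+\epsilon})$ expected time. Renaming $\epsilon$ completes the proof. $\square$

To list all centers, apply Lemma 8 to $R^*+\eta$, with $\eta>0$ infinitesimal. Choose a point in each empty face and take its limit as $\eta\to0$. Every such limit is a center, because $d_{\max}\le R^*+\eta$ on empty faces.

Conversely, let $s^*$ be a center. It has a neighborhood in $\mathcal P$ on which $d_{\max}<R^*+\eta$. So the component of $\{d_{\max}\le R^*+\eta\}$ that contains $s^*$ also contains an empty face. There are finitely many centers [14], so this component shrinks to $s^*$ as $\eta\to0$. Hence every center is found, and there are at most as many centers as faces.

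**Theorem 1.** *For any $\epsilon>0$, a polygonal domain with $n$ vertices has $O(n^{6+\epsilon})$ geodesic centers, and all of them can be computed in $O(n^{6+\epsilon})$ expected time.*
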